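\documentclass[prd,nofootinbib,floatfix,11pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RS}{\mathcal{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Karmarkar Embedded Charged Anisotropic Stars in $f(\RS)$ Gravity:\\
Exact Matching and a Sharp Light-Ring Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when a static, charged, anisotropic star in $f(\RS)$ gravity can have
an exact Reissner-Nordstr\"om exterior. Besides the conditions of general
relativity, this requires the Ricci scalar $\RS$ and its radial derivative to
vanish at the surface, which the Karmarkar-Tolman interior never achieves. For
every model with $f'>0$ and $f''>0$, we prove that an exactly matched star must
contain a light ring, provided that gravity is attractive, the radial pressure
is nonnegative, the null energy condition holds and the charge density has one
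sign. Stars without light rings have $\RS>0$ throughout the exterior. The proof
is fully nonlinear and assumes no equation of state, no metric ansatz and no
sign for the trace of the stress tensor. The threshold is sharp. We then
construct, for every smooth $f$ with $f(0)=0$, $f'(0)=1$ and every sufficiently
small bag constant, charged stars that obey the Karmarkar condition, the MIT bag
equation of state and all the junction conditions. Their regularity, monotonic
profiles, energy conditions, causality and positive anisotropy are established
analytically.
\end{abstract}
\maketitle

\section{Introduction}

Compact stars are the densest material bodies known, and their equilibrium has
been a testing ground for relativistic gravity since the work of Tolman,
Oppenheimer and Volkoff~\cite{Tolman,OV}. At nuclear densities the radial and
tangential pressures may differ~\cite{Ruderman,BL}, and an electric field
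supplies a further force. A common way to close the resulting equations is the
Karmarkar condition, under which the spacetime can be embedded in
five-dimensional flat space~\cite{Karmarkar}.

The same method is widely used in $f(\RS)$ gravity, the simplest
higher-curvature extension of general relativity (GR). Rahman, Ilyas, Zhong and
Yao~\cite{Rahman} combined the Karmarkar-Tolman metric with the MIT bag equation
of state (EoS). For three functions $f$ and three stellar candidates, they
examined graphically the density and pressure profiles, the energy conditions,
the sound speeds and the anisotropy. They joined the interior to the
Reissner-Nordstr\"om (RN) metric by the junction conditions of GR. In $f(\RS)$
gravity, however, $\RS$ and its normal derivative must also be
continuous~\cite{DSS,Senovilla}.

These additional conditions are hard to meet. Ganguly et al.~\cite{Ganguly}
found numerically that they fail for several perfect fluids in the Starobinsky
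model with a Schwarzschild exterior. Recently, Nazeer and Feroze~\cite{Nazeer}
applied the junction conditions of that model to a Karmarkar interior with a
Hayward or Schwarzschild exterior. They obtained a shell of negative energy and
a double layer, and left open whether a richer interior could remove the shell.

General arguments against a Schwarzschild exterior rest on the weak-field limit
or on the trace of the field equations~\cite{Stelle,LPPS}. They do not decide
the question when the trace $T$ of the stress tensor changes sign, as it can in
dense or anisotropic matter. Kumaran and Lopes~\cite{Kumaran} expressed the
scalar charge of a Starobinsky star, in the test-field approximation, as a
weighted integral of $T$. They found it to be positive in numerical neutron-star
models, including some in which $T$ changes sign. Within GR, Hod~\cite{Hod}
proved that configurations with $T\ge0$ everywhere, obeying the dominant energy
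condition, possess light rings.

In this work we obtain two results, both new to our knowledge.
Theorem~\ref{th1} shows that, under mild conditions on the matter, a star
without a light ring has $\RS>0$ outside, whatever the sign of $T$ and the
strength of the coupling. For such stars no refinement of the interior can
produce an RN or Schwarzschild exterior. Theorem~\ref{th2} shows that exactly
matched Karmarkar stars with the bag EoS nevertheless exist. They pass all the
acceptability tests of Ref.~\cite{Rahman}, have no surface layer, and are
obtained for an arbitrary smooth $f$ with the Einstein limit.

Section~\ref{sec2} sets out the field equations, the embedding, the matching
conditions and the models. Section~\ref{sec3} proves the two theorems, and
Section~\ref{sec4} summarizes them together with their limitations.

\section{Theoretical framework}\label{sec2}

\subsection{Key field equations in $f(\RS)$ gravity}

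We use the signature $(-+++)$ and units $8\pi G=c=1$, and we measure the mass
$M$ as a length. Throughout, $f$ is smooth with $f(0)=0$ and $f'(0)=1$. With
$F=f'(\RS)$ and $U=(\RS F-f)/2$, the field equations are
\begin{equation}\label{field}
FG^\mu{}_\nu+(U+\Box F)\delta^\mu_\nu-\nabla^\mu\nabla_\nu F
={\rm diag}(-\bar\rho,\bar P_r,\bar P_t,\bar P_t).
\end{equation}
The total stresses contain the fluid and a radial electric field,
\begin{equation}
\bar\rho=\rho+E^2,\qquad \bar P_r=P_r-E^2,\qquad \bar P_t=P_t+E^2,
\qquad E=q/r^2,
\end{equation}
where $q(r)$ is the enclosed charge. The line element is
\begin{equation}
{\rm d}s^2=-e^{a(r)}{\rm d}t^2+e^{b(r)}{\rm d}r^2+r^2{\rm d}\Omega^2 .
\end{equation}
For functions of $r$, a prime denotes ${\rm d}/{\rm d}r$ and a dot denotes
$r\,{\rm d}/{\rm d}r$. We set
\begin{equation}
W=e^{-b},\qquad h=ra'/2,\qquad \kappa=q^2/r^2 .
\end{equation}
Light rings, that is, circular null geodesics, lie where $h=1$.

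The Einstein tensor is given by
\begin{equation}\label{einstein}
\begin{gathered}
-r^2G^t{}_t=1-W-\dot W,\qquad r^2G^r{}_r=W(1+2h)-1,\\
r^2G^\theta{}_\theta=W(\dot h+h^2)+\tfrac12(1+h)\dot W .
\end{gathered}
\end{equation}
Moreover, $r^2\nabla^t\nabla_tF=hW\dot F$ and
$r^2\nabla^\theta\nabla_\theta F=W\dot F$. The relation $\RS=-G^\mu{}_\mu$, the
$rr$ equation, and the difference of the $\theta\theta$ and $tt$ equations
therefore read
\begin{align}
(2+h)\dot W+2W\dot h&=2-2W(1+h+h^2)-r^2\RS,\label{E1}\\
r^2P_r-\kappa&=F[W(1+2h)-1]+r^2U+(2+h)W\dot F,\label{E2}\\
r^2(\rho+P_t)+2\kappa&=F\left[1-W(1-h^2)+W\dot h-\tfrac12(1-h)\dot W\right]
-(1-h)W\dot F.\label{E3}
\end{align}

By a \emph{star} we mean a horizonless, piecewise smooth solution in which $a$,
$h$, $W$, $q$, $\RS$ and $\RS'$ are continuous. The fluid is confined to
$r\le r_s$, and $\rho\not\equiv0$. At the center $W\to1$, $h\to0$, $\kappa\to0$,
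and $\RS$ has a finite limit.

\subsection{Anisotropic matter distribution and the Karmarkar condition}

The Karmarkar condition integrates to $e^b=1+Ca'^2e^a$. We take $C>0$, so that
$e^b=1+Z'^2$ with $Z=2\sqrt C\,e^{a/2}$. Up to sign, the principal curvatures of
the embedding are
\begin{equation}
x=\frac{Z'\sqrt W}{r},\qquad y=\frac{\sqrt W}{Z},\qquad z=Z''W^{3/2}.
\end{equation}
They satisfy
\begin{equation}\label{codazzi}
W=1-r^2x^2,\qquad h=\frac{r^2xy}{W},\qquad \dot x=z-x,\qquad \dot y=-h(y+z).
\end{equation}
Conversely, a solution of Eq.~\eqref{codazzi} with $y,W>0$ defines a Karmarkar
metric, because $Z=\sqrt W/y$ then obeys $Z'=rx/\sqrt W$. Substitution in
Eq.~\eqref{einstein} gives
\begin{gather}
-G^t{}_t=x^2+2xz,\qquad G^r{}_r=2xy-x^2,\qquad
G^\theta{}_\theta-G^r{}_r=(x-y)(x-z),\label{gauss}\\
\RS=2\left[x^2-2xy+z(2x-y)\right].\label{Rxyz}
\end{gather}

Once the metric and $f$ are given, Eq.~\eqref{field} fixes the total stresses.
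The bag EoS
\begin{equation}\label{bag}
P_r=\tfrac13(\rho-4B_g)
\end{equation}
then separates the fluid from the field. In terms of
$\Pi=(\bar\rho+\bar P_r)/4$ and $\mathcal E=(\bar\rho-3\bar P_r)/4$,
\begin{equation}\label{split}
\begin{gathered}
P_r=\Pi-B_g,\qquad \rho=3\Pi+B_g,\qquad E^2=\mathcal E-B_g,\\
\Delta\equiv P_t-P_r=\bar P_t-\bar P_r-2E^2 .
\end{gathered}
\end{equation}
Maxwell's equation determines the charge density from $q=r^2E$. A finite central
charge density requires $E(0)=0$, that is,
\begin{equation}\label{Bcenter}
B_g=\mathcal E(0).
\end{equation}

\subsection{Matching with the Reissner-Nordstr\"om exterior metric}
\label{secmatch}

The RN metric, $e^a=W=1-2M/r+Q^2/r^2$, has $\RS=0$ and solves
Eq.~\eqref{field} for every $f$ considered here. When $f''\ne0$, a junction
without shells or double layers requires continuity of the two fundamental
forms, of $\RS$ and of its normal derivative~\cite{DSS,Senovilla}. We call the
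matching \emph{exact} if $a$, $a'$, $b$ and $q$ are continuous and
\begin{equation}\label{junction}
\RS(r_s)=\RS'(r_s)=0 .
\end{equation}

Suppose that a Karmarkar interior with $a'(r_s)>0$ satisfies the GR part of
these conditions. Continuity of $G^r{}_r$ gives $x(x-2y)=Q^2/r_s^4$, so that
$x\ge2y>0$ at the surface. Equation~\eqref{Rxyz} becomes
\begin{equation}\label{local}
\RS(r_s)=\frac{2Q^2}{r_s^4}+2z(2x-y).
\end{equation}
Since $z$ has the sign of $b'$, no such interior with $b'(r_s)>0$ can be matched
exactly. This excludes the Karmarkar-Tolman metric of Ref.~\cite{Rahman},
\begin{equation}\label{KT}
e^a=A(1+Br^2)^4,\qquad e^b=1+64AB^2Cr^2(1+Br^2)^2,
\end{equation}
for all $A,B,C>0$.

If instead $\RS$ vanishes in a whole layer below the surface, exact matching
reduces to $P_r(r_s)=0$. One sets $Q=q(r_s)$, reads $M$ from $W(r_s)$ and
rescales $t$, and Eq.~\eqref{E2} gives the continuity of $a'$. That a
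scalar-flat matching carries over from GR to $f(\RS)$ gravity was noted, for a
radiating example, by Senovilla~\cite{Senovilla}.

\subsection{The $f(\RS)$ models}

We call a model \emph{stable} if $f'>0$ and $f''>0$ on an interval containing
zero and all values taken by $\RS$. These are the usual conditions for the
absence of ghosts and tachyons. In a stable model $F-1$ has the sign of $\RS$.
Also, $2U=\int_0^{\RS}[f'(\RS)-f'(s)]\,{\rm d}s$ implies
\begin{equation}\label{Ubound}
0\le 2U\le\RS(F-1).
\end{equation}

The three models of Ref.~\cite{Rahman} are
\begin{equation}\label{models}
\RS+\alpha\RS^2,\qquad \RS+\alpha\RS\big(e^{-\RS/\gamma}-1\big),\qquad
\RS+\alpha\RS^2(1+\gamma\RS).
\end{equation}
The Ricci scalar of that paper has the sign opposite to ours, so its $f(\RS)$
corresponds to our $-f(-\RS)$, which reverses the sign of $f''(0)$.
Theorem~\ref{th1} concerns stable models. Equation~\eqref{local} and
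Theorem~\ref{th2} apply to either sign.

\section{Physical Aspects of $f(\RS)$ Gravity Models}\label{sec3}

\subsection{Energy conditions and the exterior curvature}

Here we assume neither an embedding nor an EoS. We use only
\begin{equation}\label{cond}
P_r\ge0,\qquad \rho+P_t\ge0,\qquad (q^2)'\ge0,\qquad a'\ge0 .
\end{equation}
The second inequality is part of the null energy condition for the fluid. The
third holds if the charge density has one sign or vanishes. The fourth says that
gravity is attractive.

\begin{theorem}\label{th1}
Consider a star in a stable $f(\RS)$ model.
\begin{itemize}
\item[(i)] If Eq.~\eqref{cond} holds for $r\le r_s$ and the star is exactly
matched to an RN or Schwarzschild exterior, then $h>1$ somewhere inside it.
\item[(ii)] If Eq.~\eqref{cond} and $h\le1$ hold for all $r$, and $\RS=O(1/r)$
at infinity, then $\RS>0$ for all $r\ge r_s$.
\end{itemize}
\end{theorem}

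The proof rests on the function
\begin{equation}
H=W\left[(2+h)^2-F(1-h)^2\right]-3(1-\kappa),
\end{equation}
which vanishes identically for the RN metric. Because
$(2+h)^2-(1-h)^2=3(1+2h)$, Eq.~\eqref{E2} can be written as
\begin{equation}\label{Fdot}
(2+h)W\dot F=r^2(P_r-U)-\tfrac13FH+(1-F)\left[\tfrac13F(1-h)^2W-\kappa\right].
\end{equation}
Equations~\eqref{E1} and~\eqref{E3} give, respectively,
\begin{align*}
\big[W(2+h)^2\big]^{\textstyle\cdot}
 &=(2+h)\left[2-2W(1+h+h^2)-r^2\RS\right],\\
\big[FW(1-h)^2\big]^{\textstyle\cdot}
 &=(1-h)\left[2F-2FW(1-h^2)-(1-h)W\dot F-2r^2(\rho+P_t)-4\kappa\right].
\end{align*}
Together with $\dot\kappa=-2\kappa+(q^2)'/r$, they yield
\begin{align*}
\dot H+\tfrac23(1+2h)H={}&2(1-h)(1-F)\left[1-\tfrac13(2+h)(1-h)W\right]
+2(1-h)r^2(\rho+P_t)\\
&-(2+h)r^2\RS+(1-h)^2W\dot F+3(q^2)'/r .
\end{align*}
We eliminate $\dot F$ by Eq.~\eqref{Fdot} and write $\eta=(1-h)/(2+h)$. The
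result is the identity
\begin{equation}\label{Hdot}
\dot H+cH=S,\qquad c=\tfrac23(1+2h)+\tfrac13\eta(1-h)F,
\end{equation}
where
\begin{align}
S={}&(1-h)r^2\left[2(\rho+P_t)+\eta P_r\right]+\frac{3(q^2)'}{r}\notag\\
&-r^2\left[(2+h)\RS+\eta(1-h)U\right]+(1-h)(1-F)K,\label{S}\\
K={}&2-\tfrac23(2+h)(1-h)W-\eta\kappa+\tfrac13\eta F(1-h)^2W .
\end{align}

\begin{lemma}\label{lem1}
In a stable model, let Eq.~\eqref{cond} and $h\le1$ hold on $(0,r_*]$. If
$\RS(r_*)\le0$ and $H(r_*)\le0$, then $\rho\equiv0$ for $r<r_*$.
\end{lemma}

\begin{proof}
Since $0\le h\le1$, we have $0\le\eta\le\frac12$ and $c>0$, and the first two
terms of $S$ are nonnegative. Consider a point where $F\le1$, so that $\RS\le0$.
By Eq.~\eqref{Ubound}, $U\le|\RS|/2$, and hence
\begin{equation}\label{est1}
-\left[(2+h)\RS+\eta(1-h)U\right]\ge|\RS| .
\end{equation}
At such a point $H+3(1-\kappa)\ge3(1+2h)W\ge3W$. As $(2+h)(1-h)\le2$, it follows
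that
\begin{equation}\label{est2}
K\ge2-\tfrac43\left(1-\kappa+\tfrac13H\right)-\tfrac12\kappa
\ge\tfrac23-\tfrac49H .
\end{equation}

We first show that $H\le0$ and $F\le1$ persist inward. Let
$V=\max(H,0)+\max(F-1,0)$, and fix an interval $[r_0,r_*]$ with $r_0>0$. On it
$V$ is Lipschitz. Below, $N$ denotes a constant that may depend on the interval
and may increase from line to line.

Where $F\le1$, Eqs.~\eqref{est1} and~\eqref{est2} give $S\ge-NV$. Where $F>1$,
the last two terms of $S$ are $O(F-1)$, because $f''$ has a positive minimum on
the relevant range. Hence $S\ge-NV$ there too, and $\dot H\ge-NV$ wherever
$H>0$. Similarly, Eq.~\eqref{Fdot} and $P_r\ge0$ give $\dot F\ge-NV$ wherever
$F>1$. Thus $\dot V\ge-NV$ almost everywhere, so $r^NV$ is nondecreasing. Since
$V(r_*)=0$ and $r_0$ is arbitrary, $V\equiv0$ on $(0,r_*]$.

Now all four terms of $S$ are nonnegative, and $\dot H=S-cH\ge0$. At the center
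$H\to1-F(0)\ge0$, whereas $H(r_*)\le0$. Therefore $H\equiv0$ and $S\equiv0$.
This forces $\RS\equiv0$, $q\equiv0$ and $(1-h)(\rho+P_t)\equiv0$.
Equation~\eqref{Fdot} gives $P_r=0$, and the trace of Eq.~\eqref{field} gives
$\rho=2P_t$. So $\rho=0$ wherever $h<1$.

On the largest interval around the center on which $h<1$, the metric is then a
regular vacuum solution of Einstein's equations. It is flat and has $h=0$. By
continuity of $h$, this interval extends to $r_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
(i) Exact matching gives $\RS(r_s)=H(r_s)=0$. If $h\le1$ throughout the star,
Lemma~\ref{lem1} implies $\rho\equiv0$, a contradiction.

(ii) By Lemma~\ref{lem1}, $H>0$ at every $r\ge r_s$ where $F\le1$. There
$P_r=0$, and Eq.~\eqref{Fdot} gives
\[
\dot F<\frac{F(1-F)(1-h)^2}{3(2+h)}\le\frac{1-F}{6}.
\]
So in the exterior $r^{1/6}(1-F)$ has a positive derivative wherever it is
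nonnegative. If it were nonnegative at one point, it would increase strictly
from there on and could not tend to zero. This contradicts $1-F=O(1/r)$.
\end{proof}

If $h$ is nondecreasing inside the star, as it is for the lapse in
Eq.~\eqref{KT}, part (i) gives $h(r_s)>1$. In terms of the exterior parameters,
\begin{equation}\label{bound}
r_s^2-3Mr_s+2Q^2<0,\qquad\text{and in particular}\qquad M/r_s>1/3 .
\end{equation}
The masses and radii adopted in Ref.~\cite{Rahman} for Her~X-1,
SAX~J1808.4-3658 and 4U~1820-30 give $M/r_s\simeq0.169$, $0.300$ and $0.332$.
All three violate Eq.~\eqref{bound}. In a stable model, an exactly matched
interior with these data must therefore break Eq.~\eqref{cond} or contain light
rings below its surface.

Reference~\cite{Ganguly} also reports a matched perfect-fluid star of low
compactness, obtained by prescribing a positive $\RS$ that vanishes like
$(r_s-r)^3$. There is no conflict with Theorem~\ref{th1}. For that profile
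$\rho-3P=\RS-6\alpha\Box\RS$ is negative and of order $r_s-r$ just below the
surface, while $P=O((r_s-r)^2)$. Hence $\rho+P<0$ in a thin layer.

\subsection{Sharpness of the threshold}

Neither the value $1$ in Theorem~\ref{th1} nor the value $1/3$ in
Eq.~\eqref{bound} can be raised. To see this, fix $n>1$ and take
\begin{equation}
e^a\propto(1+r^2)^n,\qquad h=\frac{nr^2}{1+r^2},\qquad q=0,\qquad\RS=0 .
\end{equation}
Equation~\eqref{E1} becomes $\dot W+\Gamma W=2/(2+h)$, with
$\Gamma=2(1+h+h^2+\dot h)/(2+h)$. Its regular solution is
\begin{equation}
W=\frac1I\int_0^r\frac{2I}{2+h}\,\frac{{\rm d}r}{r},\qquad
I=r\exp\int_0^r(\Gamma-1)\frac{{\rm d}r}{r}.
\end{equation}
This is smooth in $r^2$, and $0<W\le1$ because $2/(2+h)\le\Gamma$. The stresses
do not depend on $f$. Equations~\eqref{E1} and~\eqref{E3} give
\begin{equation}
(2+h)r^2(\rho+P_t)=(1+2h)\left[1-(1-h)W\right]+3W\dot h ,
\end{equation}
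so $\rho+P_t>0$ everywhere, including the center. As the trace vanishes,
$\rho+P_t=4P_r$ at the center, and so $P_r(0)>0$.

For $r\to\infty$ we have $W\to1/(1+n+n^2)$ and
$r^2P_r\to n(1-n)/(1+n+n^2)<0$. Hence $P_r$ has a first zero $r_s$. There the
solution matches the Schwarzschild metric exactly, for every $f$, and
Eq.~\eqref{cond} holds. By Theorem~\ref{th1}, $1<h(r_s)<n$. Since
$M/r_s=h/(1+2h)$ at the surface,
\begin{equation}
1<\max h<n,\qquad \frac13<\frac{M}{r_s}<\frac{n}{1+2n}.
\end{equation}
Letting $n\to1$ proves sharpness.

\subsection{Exactly matched Karmarkar stars}

We now restore the Karmarkar condition and the bag EoS.

\begin{theorem}\label{th2}
Let $f$ be smooth near zero, with $f(0)=0$ and $f'(0)=1$, and let
$0<\delta<1/6$. For every sufficiently small $B_g>0$ there is a star with the
following properties.
\begin{itemize}
\item[(a)] The interior is smooth and satisfies Eq.~\eqref{field}, the Karmarkar
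condition and the EoS~\eqref{bag}.
\item[(b)] It is exactly matched to an RN exterior with $Q\ne0$.
\item[(c)] For $0<r<r_s$, the functions $\rho$, $P_r$ and $P_t$ are positive
with negative derivatives, $P_r<P_t<\rho$, and $E^2>0$. The charge density is
finite.
\item[(d)] The squared sound speeds obey $v_{sr}^2={\rm d}P_r/{\rm d}\rho=1/3$
and $|v_{st}^2-1/3|<\delta$, where $v_{st}^2={\rm d}P_t/{\rm d}\rho$.
\item[(e)] The numbers $|M/r_s-1/3|$, $Q^2/r_s^2$ and $|B_gr_s^2-1/6|$ are less
than $\delta$.
\end{itemize}
\end{theorem}

The star will consist of a core in which $\RS$ is small and an envelope in which
$\RS=0$. In this subsection we analyze the Karmarkar metric with $\RS\equiv0$.
The next two subsections build the star in GR, and the last one passes to
general $f$.

Let $X=r^2$, and prescribe $\RS=\varepsilon\chi(X)$, where $\chi$ is smooth and
equals $1-X/5$ near $X=0$. Equation~\eqref{Rxyz} determines $z$ algebraically,
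and Eq.~\eqref{codazzi} becomes
\begin{equation}\label{ode}
X\frac{{\rm d}x}{{\rm d}X}=\frac{\varepsilon\chi-6x(x-y)}{4(2x-y)},\qquad
X\frac{{\rm d}y}{{\rm d}X}=-\frac{Xxy(y+z)}{2(1-Xx^2)} .
\end{equation}
We take $y(0)=1$ and let $x(0)$ be the root of $6x(x-1)=\varepsilon$ near $1$.

The Briot-Bouquet theorem~\cite{IKSY} states that an analytic system
$X\,{\rm d}v/{\rm d}X=\Phi(X,v)$ with $\Phi(0,v_0)=0$ has a unique analytic
solution with $v(0)=v_0$, provided that no eigenvalue of
$\partial_v\Phi(0,v_0)$ is a positive integer. The solution depends analytically
on parameters. Here the eigenvalues at $\varepsilon=0$ are $-3/2$ and $0$.
Expanding Eq.~\eqref{ode}, we find
\begin{equation}\label{series}
x-y=\frac\varepsilon6+\frac{2X}{5}+O(\varepsilon^2+X^2),\qquad
\frac{x-z}{X}=\frac65+O(|\varepsilon|+X).
\end{equation}

Wherever $\RS$ vanishes on an interval, the equations reduce to a plane
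autonomous system. A similar reduction is known for symmetric scalar-flat
hypersurfaces of Euclidean space~\cite{Palmas}. Put $u=y/x$ and $k=4u-u^2-1$.
Then $\zeta\equiv z/x=(2u-1)/(2-u)$ and $r^2x^2=h/(h+u)$, and
\begin{equation}\label{plane}
\dot u=\frac{3u(1-u)-hk}{2-u},\qquad
\dot h=\frac{h(1+u)\left[u-h(1-u)\right]}{u(2-u)} .
\end{equation}
For every $f$ we have there
\begin{equation}\label{PiE}
\Pi=\frac{x^2k}{2(2-u)},\qquad \mathcal E=\frac{3x^2(1-u)^2}{2(2-u)},\qquad
\mathcal E-\Pi=x^2(1-2u).
\end{equation}

\begin{lemma}\label{lem2}
The solution with $\varepsilon=0$ exists for all $r$ and spirals into the focus
$(u,h)=(\frac12,1)$. It has $\Pi>0$ and ${\rm d}\Pi/{\rm d}X<0$ for $X\ge0$, and
$\mathcal E>0$ for $X>0$.
\end{lemma}

\begin{proof}
Near the center $u=1-2X/5+O(X^2)$ and $h=X+O(X^2)$. So the orbit starts in
\[
\mathcal T=\left\{u>\tfrac12,\ h<1,\ 1-u<h<3(1-u)\right\},
\]
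where $\dot h>0$. Three sides of $\mathcal T$ cannot be crossed outward:
\begin{align*}
u=\tfrac12:&\quad \dot u=\tfrac12(1-h)>0,\\
h=1-u:&\quad (2-u)(\dot h+\dot u)
 =h\left[u^2-u+1+\frac{(1+u)\left(u-(1-u)^2\right)}{u}\right]>0,\\
h=3(1-u):&\quad (2-u)(\dot h+3\dot u)
 =h\left[(3u-2)(u-2)-\frac{3(1+u)(1-u)^2}{u}\right]<0 .
\end{align*}
On the last side we used $u\ge\frac23$. The orbit can thus leave $\mathcal T$
only through the segment $h=1$, $\frac12\le u\le\frac23$.

In the variables $\xi=\sqrt{2hu}$ and $\psi=\sqrt{h/(2u)}$, Eq.~\eqref{plane}
reads
\begin{equation}\label{xipsi}
\dot\xi=\xi(1-\xi\psi),\qquad
\dot\psi=\frac{2\psi(1+2\psi^2)(\xi-\psi)}{4\psi-\xi}.
\end{equation}
The exit segment lies in the square
$\mathcal S=\{\sqrt3/2\le\xi,\psi\le2/\sqrt3\}$. The vector field points outward
on no side of $\mathcal S$, so the square is forward invariant. In it
\[
\tfrac38\le u\le\tfrac23,\qquad h\ge\tfrac34,\qquad hu\ge\tfrac38 .
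\]
Hence the forward orbit stays in a compact part of the simply connected domain
$\{h>0,\ 0<u<2\}$, and the solution is global.

The only equilibrium in this domain is $\xi=\psi=1$. Its eigenvalues are
$(-3\pm i\sqrt7)/2$, so it is a stable focus. In the coordinates
$(\ln\xi,\ln rx)$ the vector field is $(1-\xi\psi,\zeta)$. Its divergence is
negative, since $rx=\sqrt{2\psi^2/(1+2\psi^2)}$ increases with $\psi$ while
$\zeta$ decreases with $\psi$. Bendixson's criterion excludes periodic orbits,
and the Poincar\'e-Bendixson theorem gives convergence to the focus.

For $r>0$ the orbit has $\frac38\le u<1$, so $\Pi$ and $\mathcal E$ are
positive. From Eqs.~\eqref{plane} and~\eqref{PiE} and $\dot x=(\zeta-1)x$,
\begin{equation}\label{Pidot}
\frac{\dot\Pi}{\Pi}
=\frac{3(1-u)^2(u^2-7u+4)-hk\left[3+(2-u)^2\right]}{k(2-u)^2}.
\end{equation}
If $u\ge\frac12$, then $h\ge1-u$. The first term of the numerator is at most
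$\frac98(1-u)$, and the subtracted term is at least $3h$. If
$\frac38\le u\le\frac12$, the first term is at most $7275/4096<1.8$. In that
case $hk\ge\frac38\,k/u\ge\frac{23}{64}$, so the subtracted term is at least
$\frac{23}{64}\cdot\frac{21}{4}>1.8$. Thus $\dot\Pi<0$ for $r>0$. At the center
$\Pi=1$, and Eq.~\eqref{Pidot} gives ${\rm d}\Pi/{\rm d}X=-2$.
\end{proof}

\subsection{Energy density and pressure evolutions}

At the focus $r^2x^2=\frac23$, $r^2\Pi=r^2\mathcal E=\frac16$ and
$\dot\Pi/\Pi=\dot{\mathcal E}/\mathcal E=-2$. Choose linear coordinates in which
the linearized flow is a rotation combined with a contraction. A small open disk
$\mathcal N$ around the focus is then forward invariant and is attracted
uniformly to the focus. In it $\Pi$ and $\mathcal E$ are positive and strictly
decreasing, and the polar angle advances at a rate bounded away from zero.

Fix $r_1$ such that the orbit of Lemma~\ref{lem2} lies in $\mathcal N$ at $r_1$.
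Choose $\chi$ with
\begin{equation}
\chi=1-X/5\ \text{ near }X=0,\qquad 0\le\chi<1\ \text{ for }X>0,\qquad
\chi=0\ \text{ for }X\ge r_1^2 .
\end{equation}
On the core $r\le r_1$, the solution of Eq.~\eqref{ode} exists for small
$\varepsilon$ and is smooth in $(X,\varepsilon)$. At $r_1$ it lies in
$\mathcal N$ and differs from the focus. In the envelope $r\ge r_1$ it obeys
Eq.~\eqref{plane} and spirals into the focus. By Lemma~\ref{lem2} and
continuity, ${\rm d}\Pi/{\rm d}X<0$ for all $X\ge0$, and $\Pi\to0$ at infinity.

For now we take $f=\RS$ and $\varepsilon>0$, and define the matter by
Eqs.~\eqref{split} and~\eqref{Bcenter}. The trace of the field equations is
$\RS=4B_g-2\Delta$. Since $\Delta(0)=0$,
\begin{equation}\label{Delta}
B_g=\frac\varepsilon4,\qquad \Delta=\frac\varepsilon2(1-\chi).
\end{equation}
The radial pressure $\Pi-B_g$ has a unique zero $r_s(\varepsilon)$, which is
simple. This zero is continuous in $\varepsilon$. It tends to infinity as
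$\varepsilon\to0$, because $\Pi>0$ everywhere for $\varepsilon=0$. Hence it lies
in the envelope for small $\varepsilon$. Finally,
\begin{equation}\label{vt}
v_{st}^2=\frac13+\frac{{\rm d}\Delta/{\rm d}X}{3\,{\rm d}\Pi/{\rm d}X}
\end{equation}
equals $\frac13+O(\varepsilon)$ uniformly in the core and $\frac13$ in the
envelope. So $\rho$, $P_r$ and $P_t$ all decrease outward.

\subsection{Anisotropy, electric field and charge}

By Eq.~\eqref{Delta}, $\Delta/X>0$ everywhere, including the center, and
$\Delta\le2B_g$. It remains to show that the electric field is real.

In the core, Eqs.~\eqref{gauss}, \eqref{split}, \eqref{series}
and~\eqref{Delta} give
\begin{equation}
\frac{2E^2}{X}=\frac{(x-y)(x-z)-\Delta}{X}
=\frac{\varepsilon}{10}+\frac{12X}{25}+O(\varepsilon^2+X^2).
\end{equation}
This is positive for small $\varepsilon>0$ on an interval $0\le X\le X_0$ that
does not depend on $\varepsilon$. On $X_0\le X\le r_1^2$ it is positive at
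$\varepsilon=0$ by Lemma~\ref{lem2}, and hence for small $\varepsilon$.

In the envelope $E^2=\mathcal E-B_g$ decreases, so it suffices to examine the
surface. There $B_g=\Pi$, and Eq.~\eqref{PiE} gives $E^2=x^2(1-2u)$. The polar
angle of $(u,h)$ at $r_s(\varepsilon)$ is continuous in $\varepsilon$, and it
grows without bound as $\varepsilon\to0$ because $r_s\to\infty$. Therefore
$u(r_s)<\frac12$ on a sequence of open $\varepsilon$-intervals accumulating at
zero. For these values $E^2>0$ on $(0,r_s]$.

By Section~\ref{secmatch}, the matching is exact, with
\begin{equation}\label{MQ}
\frac{Q^2}{r_s^2}=\frac{h(1-2u)}{h+u}\bigg|_{r_s}>0,\qquad
\frac{M}{r_s}=\frac{h(1-u)}{h+u}\bigg|_{r_s}.
\end{equation}
As $\varepsilon\to0$, the surface values tend to the focus. Hence
$M/r_s\to\frac13$, $Q/r_s\to0$ and $B_gr_s^2\to\frac16$. We now fix one
admissible $\varepsilon$, small enough that (d) and (e) hold.

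\subsection{Curvature corrections, TOV equation and stability conditions}

We keep the metric just constructed and multiply all lengths by $L$. In units of
$L$, this replaces $f$ by $f_L(\RS)=L^2f(\RS/L^2)$. As $L\to\infty$, $f_L$ tends
to $\RS$ with all derivatives on bounded intervals.

Define the total stresses by the full equations~\eqref{field} for $f_L$, and the
matter by Eqs.~\eqref{split} and~\eqref{Bcenter}. Call the resulting bag
constant $B_L$. The field equations and the EoS then hold exactly. In the core
the total stresses are smooth functions of $X$, and they converge with all
derivatives to their GR values. In the envelope they equal their GR values. In
particular, $B_L\to\varepsilon/4$.

For every $L$ we have $E^2(0)=0$ by Eq.~\eqref{Bcenter}, and $\Delta(0)=0$ by
spherical symmetry. Hence $E^2/X$ and $\Delta/X$ also converge uniformly. For
large $L$ the strict inequalities
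\[
P_r>0,\quad \frac{{\rm d}\Pi}{{\rm d}X}<0,\quad \frac{E^2}{X}>0,\quad
\frac{\Delta}{X}>0,\quad \Delta<3B_L,\quad
\left|v_{st}^2-\tfrac13\right|<\delta
\]
therefore persist on the closed core.

In the envelope the trace vanishes, so $\Delta=2B_L$. The zero of $\Pi-B_L$
converges to the previous $r_s$. Thus $u(r_s)<\frac12$, $E^2>0$ and (e) persist,
and the matching is still exact. Throughout the star
$\rho-P_t=2P_r+4B_L-\Delta>0$. Moreover, $q=r^3\sqrt{E^2/X}$, so the charge
density is smooth.

The physical bag constant $B_g=B_L/L^2$ is positive, continuous in $L$, and
tends to zero. It therefore takes every sufficiently small positive value. This
completes the proof of Theorem~\ref{th2}.\hfill$\square$

\medskip
The remaining tests of Ref.~\cite{Rahman} follow at once. Property (c) implies
the null, weak, strong and dominant energy conditions, as well as
$0<P_r/\rho<\frac13$ and $0<P_t/\rho<1$ below the surface. Property (d) implies
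causality and $|v_{st}^2-v_{sr}^2|<1$. Since the left side of Eq.~\eqref{field}
is divergence free, the Tolman-Oppenheimer-Volkoff (TOV) equation
\begin{equation}
P_r'=-\frac{a'}{2}(\rho+P_r)+\frac{2\Delta}{r}+\frac{(q^2)'}{r^4}
\end{equation}
holds identically.

\section{Summary}\label{sec4}

We have examined charged anisotropic stars in $f(\RS)$ gravity under the
complete junction conditions. The Karmarkar-Tolman interior has $\RS>0$ at its
surface, so it cannot be joined to the RN metric without a surface layer.

In stable models the obstruction is general. Under the
conditions~\eqref{cond}, an exact RN or Schwarzschild exterior requires a light
ring, and a star without one has positive scalar curvature everywhere outside.
For a Schwarzschild exterior, this answers the question of Ref.~\cite{Nazeer} in
the negative within that class of stars: more parameters in the interior cannot
remove the shell. The threshold is sharp.

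Exactly matched Karmarkar stars with the bag EoS do exist, for every smooth $f$
with $f(0)=0$ and $f'(0)=1$, including the three models~\eqref{models}. Their
radius and mass approach $r_s=(6B_g)^{-1/2}$ and $M=r_s/3$. For
$B_g=60~{\rm MeV/fm^3}$ these limiting values are about $9.1$~km and
$2.06\,M_\odot$.

The construction has limitations. The interior is defined by the ordinary
differential equations~\eqref{ode} and is not given in closed form. We have not
estimated how small $B_g$ must be relative to the curvature scale of $f$, so we
make no claim for the particular couplings of Ref.~\cite{Rahman}. For small
$\delta$ the stars have a large ratio of central to surface density, contain
light rings, and carry charge of both signs. Their stability has been tested
only through the sound speeds, and their behavior under dynamical perturbations
remains open.

\begin{thebibliography}{99}
\bibitem{Tolman} R.~C.~Tolman, Phys. Rev. \textbf{55}, 364 (1939).
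\bibitem{OV} J.~R.~Oppenheimer and G.~M.~Volkoff, Phys. Rev. \textbf{55}, 374
(1939).
\bibitem{Ruderman} M.~Ruderman, Annu. Rev. Astron. Astrophys. \textbf{10}, 427
(1972).
\bibitem{BL} R.~L.~Bowers and E.~P.~T.~Liang, Astrophys. J. \textbf{188}, 657
(1974).
\bibitem{Karmarkar} K.~R.~Karmarkar, Proc. Indian Acad. Sci. A \textbf{27}, 56
(1948).
\bibitem{Rahman} W.~U.~Rahman, M.~Ilyas, Y.~Zhong and D.-L.~Yao,
\emph{Karmarkar-Tolman embedded charged anisotropic stars in $f(\RS)$ gravity},
arXiv:2505.07296.
\bibitem{DSS} N.~Deruelle, M.~Sasaki and Y.~Sendouda, Prog. Theor. Phys.
\textbf{119}, 237 (2008).
\bibitem{Senovilla} J.~M.~M.~Senovilla, Phys. Rev. D \textbf{88}, 064015 (2013),
arXiv:1303.1408.
\bibitem{Ganguly} A.~Ganguly, R.~Gannouji, R.~Goswami and S.~Ray, Phys. Rev. D
\textbf{89}, 064019 (2014), arXiv:1309.3279.
\bibitem{Nazeer} F.~Nazeer and T.~Feroze, \emph{Self-bound anisotropic stars in
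$\RS+\alpha\RS^2$ gravity with a Hayward exterior: junction conditions and NICER
constraints}, arXiv:2610.39916.
\bibitem{Stelle} K.~S.~Stelle, Gen. Relativ. Gravit. \textbf{9}, 353 (1978).
\bibitem{LPPS} H.~L\"u, A.~Perkins, C.~N.~Pope and K.~S.~Stelle, Phys. Rev. D
\textbf{92}, 124019 (2015), arXiv:1508.00010.
\bibitem{Kumaran} Y.~Kumaran and I.~Lopes, \emph{Scalar charge of neutron stars
and accreting black holes in Starobinsky gravity}, arXiv:2611.19510.
\bibitem{Hod} S.~Hod, Phys. Lett. B \textbf{739}, 383 (2014), arXiv:1412.3808.
\bibitem{IKSY} K.~Iwasaki, H.~Kimura, S.~Shimomura and M.~Yoshida, \emph{From
Gauss to Painlev\'e} (Vieweg, Braunschweig, 1991).
\bibitem{Palmas} O.~Palmas, \emph{$O(2)\times O(2)$-invariant hypersurfaces with
zero scalar curvature}, Arch. Math. \textbf{74}, 226 (2000).
\end{thebibliography}
\end{document}
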